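\documentclass{amsart}
\usepackage{amssymb,hyperref}
\usepackage{a4wide}

\title{Nonlocal marginals and M\"obius invariance of double-dimer pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Double-dimer model, Dyck tilings, noncrossing pairings, scaling limits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand\CC{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\EE{\mathbb{E}}
\newcommand\LL{\mathcal{L}}
\newcommand\br[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\size}{size}

\begin{document}

\begin{abstract}
In the double-dimer model on a planar graph with $2n$ boundary nodes, the paths
pair up the nodes at random. Kenyon and Wilson used Dyck tilings to compute
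local marginals of this pairing. They left open the computation of nonlocal
marginals, even for two chords, and predicted that the pairing becomes M\"obius
invariant as $n\to\infty$. We settle both questions. The probability of any $k$
chords is read off from one determinant in $n^{O(k)}$ operations. The pairing
has a scaling limit, which is M\"obius invariant for evenly spaced nodes. The
same limit arises on a square-lattice cylinder for every odd spacing of the
nodes, down to the lattice scale. The proof rests on a continuity theorem for
general random noncrossing pairings, whose key estimate comes from counting Dyck
tilings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{pairing} is a noncrossing perfect matching of $[2n]=\{1,\dots,2n\}$. We
call the elements of $[2n]$ \emph{nodes}, and color the odd ones black and the
even ones white. Every pair, or \emph{chord}, joins a black node $b$ to a white
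node $w$, and we write it as $(b,w)$. We identify a pairing with the Dyck path
whose up steps are the smaller ends of its chords.

Let $G$ be a finite connected planar bipartite graph with positive edge weights,
and let $Z(G)$ be the total weight of its perfect matchings. Suppose that the
nodes are vertices of the appropriate colors, in counterclockwise order on the
outer face, and that $G$ and $G\setminus[2n]$ both have perfect matchings. The
union of independent random perfect matchings of these two graphs contains $n$
paths ending at the nodes. They define the \emph{double-dimer pairing} $\pi$.
Its law depends only on the $n\times n$ matrix
\[
Y_{bw}=\sgn(w-b)\,Z(G\setminus\{b,w\})/Z(G).
\]

Kenyon and Wilson \cite{KW1,KW2} computed this law by inverting a matrix $M$
indexed by Dyck paths. Here $M_{\mu,\lambda}$ is $1$ if $\mu$ arises from
$\lambda$ by exchanging the two steps of some chords, and $0$ otherwise. They
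showed that $M^{-1}_{\lambda,\mu}$ is $(-1)^{|\lambda/\mu|}$ times the number of
cover-inclusive Dyck tilings of the skew shape $\lambda/\mu$. Kim \cite{Kim}
proved their two conjectures on the rows and columns of $M^{-1}$, and obtained
\begin{equation}\label{eq:kim}
\sum_{\lambda,\mu}|M^{-1}_{\lambda,\mu}|=(2n-1)!!.
\end{equation}

Kenyon and Wilson also considered the behavior of $\pi$ for large $n$. They found
the probabilities of local patterns, but left open the \emph{nonlocal
marginals}, that is, the probabilities that given far-apart nodes are paired in
a given way. They point out that this is open even for four nodes
\cite[Section~2.3]{KW2}. In the same paper they predicted that for evenly spaced
nodes the random chord diagram is M\"obius invariant in the scaling limit. The
purpose of this paper is to compute the marginals and to prove the prediction.

Cut $[2n]$ into consecutive intervals $I_1,\dots,I_r$, called \emph{blocks}, and
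let $i(s)$ be the index of the block containing the node $s$. The \emph{type} of
a pairing is the matrix $t$ in which $t_{ij}$ counts the chords $(b,w)$ with
$b\in I_i$ and $w\in I_j$.

\begin{thm}\label{thm:marg}
We have
\begin{equation}\label{eq:types}
\frac{\det\big(Y_{bw}(1+\alpha_{i(b)}\beta_{i(w)})\big)}{\det Y}
=\sum_t \Pr(\pi\text{ has type }t)\prod_{i,j}(1+\alpha_i\beta_j)^{t_{ij}},
\end{equation}
and the products on the right are linearly independent polynomials. In
particular, the probability that $\pi$ contains $k$ given chords is a linear
combination, not depending on $G$, of the coefficients of one such polynomial
with $r\le4k+1$. It can be computed from $Y$ in $n^{O(k)}$ arithmetic operations.
\end{thm}

The linear combination is given in terms of Dyck tilings in \eqref{eq:explicit}.
For four nodes it can be replaced by something much simpler. Write $\br uv$ for
the determinant with columns $u,v\in\CC^2$.

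\begin{thm}\label{thm:four}
Let $s_1,s_2,s_3,s_4$ be nodes in cyclic order, with $s_1,s_3$ black and
$s_2,s_4$ white, and with $2m$ nodes strictly between $s_1$ and $s_2$. Put
\[
z_1=(0,1),\qquad z_2=(q,1),\qquad z_3=(-1,0),\qquad z_4=(1,1).
\]
Let $v_s=z_j$ if $s=s_j$, or if $s$ lies strictly between $s_{j-1}$ and
$s_{j+1}$ and has the color opposite to that of $s_j$ (indices modulo $4$). Then
\[
\Pr\big((s_1,s_2),(s_3,s_4)\in\pi\big)
=\sum_{i>m}\,[q^i]\,\frac{\det\big(Y_{bw}\br{v_b}{v_w}\big)}{\det Y}.
\]
\end{thm}

Four nodes whose colors do not alternate can be paired with each other in at
most one way, and then the formulas of \cite{KW1} apply.

For the scaling limit, place the nodes at distinct points
$\zeta_1,\dots,\zeta_{2n}$ of the unit circle $\TT$, in counterclockwise order.
A pairing then becomes a \emph{chord diagram}, which we regard as the counting
measure $\Lambda=\sum_{(b,w)}\delta_{(\zeta_b,\zeta_w)}$ on
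$\{(x,y)\in\TT^2:x\ne y\}$. In a random chord diagram the points are fixed and
the pairing is random. Convergence in law refers to the vague topology. It
implies convergence in law of the picture formed by $\TT$ and the chords, in the
Hausdorff metric. The \emph{profile} of a chord diagram is the indicator
function of the union of the arcs from $\zeta_{2j-1}$ to $\zeta_{2j}$. Profiles
converge \emph{weakly} if their integrals against continuous functions converge.

For the square lattice in the half-plane with nodes at $x_1<\dots<x_{2n}$, the
matrix $Y$ becomes proportional to $(1/(x_w-x_b))$ as the mesh tends to zero
\cite{KW1,KW2}. A M\"obius map only rescales the rows and columns of this
matrix, which does not affect the law of $\pi$. So any $2n$ points of $\TT$
carry a random chord diagram with $Y_{bw}=1/(\zeta_w-\zeta_b)$. We call it the
\emph{Cauchy diagram}.

\begin{thm}\label{thm:limit}
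For each measurable $\xi:\TT\to[0,1]$ there is a point process $\Lambda(\xi)$
such that Cauchy diagrams converge in law to $\Lambda(\xi)$ whenever their
profiles converge weakly to $\xi$. For every M\"obius automorphism $g$ of the
disk, $g(\Lambda(\xi))$ has the law of $\Lambda(\xi\circ g^{-1})$.

In particular, for a constant $a\in(0,1)$, the process $\Lambda(a)$ is M\"obius
invariant. Its intensity is
\[
\frac{\sin^2(\pi a)}{\pi^2}\,\frac{|dx|\,|dy|}{|x-y|^2}.
\]
\end{thm}

Evenly spaced nodes give $a=1/2$, and this is the prediction of Kenyon and
Wilson. Here the mesh is sent to zero before $n$ grows. The next theorem shows
that this order of limits is not needed.

Let $d$ be odd, and let $G$ be the product of a cycle of length $2nd$ and a path
with $h$ vertices, with unit weights. Take every $d$th vertex of one boundary
cycle as a node, and set $\zeta_j=e^{\pi ij/n}$. We will see that the law of the
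chord diagram converges as $h\to\infty$. Denote the limit by $\Lambda_{n,d}$.

\begin{thm}\label{thm:lattice}
For any odd positive integers $d_n$, the diagrams $\Lambda_{n,d_n}$ converge in
law to $\Lambda(1/2)$. This includes the case $d_n=1$, where every boundary
vertex is a node.
\end{thm}

The closest earlier result is due to Lis, Rey and Ryan \cite{LRR}. For two
double-dimer models with paths starting all along a boundary segment, they
proved that the number of paths enclosing one point has a conformally invariant
limit. For the loops of the model without nodes much more is known
\cite{Ken,Dub,BC}, and convergence to $\mathrm{CLE}_4$ in the half-plane is the
subject of the recent preprint \cite{OAI}. We borrow three ideas from the work
on loops. Kenyon \cite{Ken} recovered topological information from linearly
independent $\mathrm{SL}_2$-invariants. Dub\'edat \cite{Dub} used unipotent
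monodromy to make small loops invisible. Basok and Chelkak \cite{BC} passed to
the limit by bounding the inverse of a change of basis. In our setting that
bound is \eqref{eq:kim}.

We begin with the two finite statements, which are proved in
Section~\ref{sec:marg}. Section~\ref{sec:frames} introduces frames and states a
continuity theorem for general random chord diagrams, and
Section~\ref{sec:cont} contains its proof. Sections~\ref{sec:limit}
and~\ref{sec:lattice} derive Theorems~\ref{thm:limit} and~\ref{thm:lattice} from
it. We close with some remarks in Section~\ref{sec:final}.

\section{Proofs of Theorems~\ref{thm:marg} and~\ref{thm:four}}\label{sec:marg}

We use the classical theorem of Rumer, Teller and Weyl \cite{RTW}: the products
$\prod_{i<j}\br{v_i}{v_j}^{s_{ij}}$, where $s$ runs over the noncrossing
loopless multigraphs on $[r]$, form a basis of the $\mathrm{SL}_2$-invariant
polynomials in $v_1,\dots,v_r\in\CC^2$. In particular the multilinear invariants
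of $v_1,\dots,v_{2n}$ have the basis
\[
p_\lambda=\prod_{(b,w)\in\lambda}\br{v_b}{v_w},\qquad\lambda\text{ a pairing}.
\]

Let $e_1,e_2$ be the standard basis of $\CC^2$. For $S\subseteq[2n]$, let $e^S$
be the tuple with $v_b=e_1$, $v_w=e_2$ outside $S$ and $v_b=e_2$, $v_w=-e_1$
inside $S$. Then $p_\lambda(e^S)$ is $1$ if $S$ is a union of chords of
$\lambda$, and $0$ otherwise. Let $S_\mu$ consist of the odd up steps and the
even down steps of a Dyck path $\mu$. By \cite[Lemma~1.1]{KW2} we have
$p_\lambda(e^{S_\mu})=M_{\mu,\lambda}$. Hence every multilinear invariant $f$
satisfies
\begin{equation}\label{eq:expand}
f=\sum_{\lambda,\mu}M^{-1}_{\lambda,\mu}\,f(e^{S_\mu})\,p_\lambda .
\end{equation}

The next lemma restates the determinant formula of \cite{KW1}; compare
\cite{Ken,LRR}.

\begin{lem}
For all $v_1,\dots,v_{2n}\in\CC^2$ we have
\begin{equation}\label{eq:det}
\EE\prod_{(b,w)\in\pi}\br{v_b}{v_w}=\frac{\det\big(Y_{bw}\br{v_b}{v_w}\big)}{\det Y}.
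\end{equation}
\end{lem}
\begin{proof}
By multilinearity it is enough to evaluate at $e^S$. Both sides vanish unless
$S$ has equally many black and white nodes, so assume that it does. Exchanging
the two matchings along the paths that end in $S$ shows that the left side is
\[
D_S=\frac{Z(G\setminus S)\,Z(G\setminus S^c)}{Z(G)\,Z(G\setminus[2n])},
\qquad S^c=[2n]\setminus S.
\]
Let $A$ be the antisymmetric matrix with $A_{bw}=Y_{bw}$ and with zero entries
between nodes of the same color. The Pfaffian formula for boundary monomers
\cite{GJL} says that $Z(G\setminus S)/Z(G)=\Pf A_S$, where $A_S$ is the principal
submatrix on $S$. Thus $\det Y=\pm\Pf A\neq0$ and
$D_S=\Pf A_S\Pf A_{S^c}/\Pf A$.

The right side of \eqref{eq:det} is $\Pf A'/\Pf A$, where $A'$ is $A$ with the
entries between $S$ and $S^c$ set to zero. Finally
$\Pf A'=\Pf A_S\Pf A_{S^c}$, because $\sum_{s\in S}s-|S|(|S|+1)/2$ is even.
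\end{proof}

We say that a random pairing \emph{has matrix $Y$} if \eqref{eq:det} holds. This
determines its law, and is unaffected by rescaling rows and columns of $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Consider a pairing with nonzero weight in \eqref{eq:det}. No $s_j$ is matched to
a node strictly between $s_{j-1}$ and $s_{j+1}$, since that chord would have
weight $\br{z_j}{z_j}=0$. If $s_j$ were matched to a node strictly between
$s_{j+1}$ and $s_{j+2}$, then $s_{j+1}$ would be forced into a chord of this
kind. The nodes strictly between $s_{j+2}$ and $s_{j-1}$ are excluded in the
same way. So each $s_j$ is matched to $s_{j-1}$ or $s_{j+1}$.

Any other chord $(b,w)$ has weight $q$ if $b$ is between $s_1$ and $s_3$ and $w$
is between $s_4$ and $s_2$, and has weight $1$ otherwise. There are two cases.

Case 1: $(s_1,s_2)$ and $(s_3,s_4)$ are chords. Their weights multiply to $q$,
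and the $m$ chords between $s_1$ and $s_2$ have weight $q$. So the total weight
is $q^i$ with $i>m$.

Case 2: $(s_1,s_4)$ and $(s_3,s_2)$ are chords. Their weights multiply to $1$,
and a chord of weight $q$ must have both ends between $s_1$ and $s_2$. So the
total weight is $q^i$ with $i\le m$.
\end{proof}

Now fix blocks $I_1,\dots,I_r$. Give all black nodes of $I_i$ one vector $u_i$
and all its white nodes one vector $v_i$, and put $B_{ij}=\br{u_i}{v_j}$. If
$\lambda$ has type $t$, then $p_\lambda$ specializes to
$p_t=\prod_{i,j}B_{ij}^{t_{ij}}$.

\begin{lem}\label{lem:indep}
The polynomials $p_t$ are linearly independent. Moreover, every type satisfies
$|t_{ij}-t_{ji}|\le1$.
\end{lem}
\begin{proof}
Take a pairing of type $t$, and call a node \emph{external} if it is matched
outside its block. The nodes of a block that precede its first external node are
matched among themselves, and so are those between two consecutive external
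nodes. Hence the external nodes of $I_i$ alternate in color, starting with the
color of the first node of $I_i$. Read from left to right, they are matched into
the blocks $i-1,\dots,1,r,\dots,i+1$, in this order. It follows that
$|t_{ij}-t_{ji}|\le1$. It also follows that $t$ is determined by the numbers
$s_{ij}=t_{ij}+t_{ji}$ for $i<j$. These form a noncrossing multigraph in which
$i$ has degree $|I_i|-2t_{ii}$.

Suppose $\sum c_tp_t=0$ is a nontrivial relation. Substitute $u_i=(1,y_i)$ and
$v_i=(1,y_i+\epsilon_i)$, so that
\[
p_t=\prod_i\epsilon_i^{t_{ii}}\prod_{i\ne j}(y_j-y_i+\epsilon_j)^{t_{ij}}.
\]
Among the types with $c_t\ne0$ choose one, $t'$, of smallest trace. Only types
with the same diagonal as $t'$ contribute to the coefficient of
$\prod_i\epsilon_i^{t'_{ii}}$. This coefficient gives a nontrivial relation among
the products $\prod_{i<j}(y_j-y_i)^{s_{ij}}$ for distinct noncrossing
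multigraphs with the same degrees. After homogenizing, this contradicts the
theorem of Rumer, Teller and Weyl.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marg}]
Taking $u_i=(1,\alpha_i)$ and $v_i=(-\beta_i,1)$ in \eqref{eq:det} gives
\eqref{eq:types}. All $p_t$ have the same degree in each vector, so they stay
independent under this substitution.

The left side of \eqref{eq:types} has at most $(n+1)^{2r}$ coefficients, which
can be found by interpolation. The types can be listed in $n^{O(r)}$ steps,
because a noncrossing multigraph on $[r]$ has fewer than $2r$ distinct edges. So
\eqref{eq:types} is a linear system of size $n^{O(r)}$, with matrix independent
of $G$, whose unique solution is the law of the type. Given $k$ chords, make
each of their ends a block by itself. This needs at most $4k+1$ blocks, and the
type then tells whether the chords are present.
\end{proof}

The solution can be written down. Let $\overline D_S$ be the average of
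$\EE\,p_\pi(e^{S'})$ over the sets $S'$ that have the same numbers $k_i$ of
black nodes and $l_i$ of white nodes in each $I_i$ as $S$. This is the
coefficient of $\prod\alpha_i^{k_i}\beta_i^{l_i}$ in \eqref{eq:types}, divided
by the number of such sets. Average $\EE\,p_\pi$ over the permutations of its
arguments that preserve blocks and colors. This does not change its
specialization, so \eqref{eq:expand} and Lemma~\ref{lem:indep} give
\begin{equation}\label{eq:explicit}
\Pr(\pi\text{ has type }t)=\sum_{\lambda\text{ of type }t}\ \sum_\mu
M^{-1}_{\lambda,\mu}\,\overline D_{S_\mu}.
\end{equation}

\section{Frames}\label{sec:frames}

In this section and the next, the random pairings are arbitrary and need not
have a matrix. We write $N_\epsilon$ for the number of chords $(x,y)$ with
$|x-y|\ge\epsilon$.

\begin{defn}
A \emph{frame} is a pair of smooth maps $u,v:\TT\to\CC^2$ with
$\br{u(x)}{v(x)}=1$ for all $x$. For a random chord diagram $\Lambda$ we put
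\[
\Phi_\Lambda(u,v)=\EE\prod_{(x,y)\in\Lambda}\br{u(x)}{v(y)}.
\]
A sequence $(\Lambda_\nu)$ of random chord diagrams is \emph{tame} if for each
$\epsilon>0$ there are $C,c>0$ such that, for all $s>1$ and $m\ge0$,
\[
\sup_\nu\EE\,s^{N_\epsilon(\Lambda_\nu)}<\infty,\qquad
\limsup_{\nu\to\infty}\Pr\big(N_\epsilon(\Lambda_\nu)\ge m\big)\le Ce^{-cm^2}.
\]
\end{defn}

The following theorem says that $\Phi$ behaves like a characteristic function.

\begin{thm}\label{thm:cont}
Let $(\Lambda_\nu)$ and $(\Lambda'_\nu)$ be tame sequences whose profiles have
the same weak limit. Suppose that for every frame, $\Phi_{\Lambda_\nu}(u,v)$ and
$\Phi_{\Lambda'_\nu}(u,v)$ converge to the same number. Then the two sequences
converge in law to the same point process.
\end{thm}

For the proof we need a version of Lemma~\ref{lem:indep} with bounds that do not
depend on the number of nodes. Fix $r\ge3$ and read indices modulo $r$. Call
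$(i,j)$ \emph{distant} if $j\notin\{i-1,i,i+1\}$.

A \emph{lamination} is the off-diagonal part $t=(t_{ij})_{i\ne j}$ of the type of
a pairing with $r$ blocks of arbitrary even sizes. Each nonempty block then
begins with a black node. Put
\[
f_t=\prod_{i\ne j}(B_{ij}/B_{ii})^{t_{ij}}=p_t\Big/\prod_iB_{ii}^{|I_i|/2},
\qquad
\omega_i=\frac{B_{i,i+1}B_{i+1,i}}{B_{ii}B_{i+1,i+1}}.
\]
Any finitely many laminations can be realized with the same block sizes, by
appending matched pairs of adjacent nodes to the blocks. So the $f_t$ are
linearly independent by Lemma~\ref{lem:indep}.

Fix a function $O(t)\in\{0,1\}$ of the distant entries of $t$. Define a linear
functional $\ell$ on the span of the $f_t$ by $\ell(f_t)=O(t)$. Adding two nodes
at the end of block $i$ and two at the start of block $i+1$, joined by two
nested chords, multiplies $f_t$ by $\omega_i$ and preserves $O(t)$. Therefore
\begin{equation}\label{eq:omega}
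\ell(\omega_if)=\ell(f).
\end{equation}

A Laurent monomial $\prod B_{ij}^{k_{ij}}$ is \emph{admissible} if it has degree
zero in each of the $2r$ vectors and $k_{ij}\ge0$ for all distant $(i,j)$. Its
\emph{size} is $\sum|k_{ij}|$. Let $\LL_m$ be the space of functions spanned by
the admissible monomials of size at most $m$. Fix a closed polydisk
$\Omega\subset\CC^{4r}$ centered at $u_i=e_1$, $v_i=e_2$, on which
$|B_{ij}-1|\le1/2$ for all $i,j$. A monomial of size $m$ is bounded by $2^m$ on
$\Omega$.

\begin{lem}\label{lem:bound}
The functional $\ell$ extends linearly to $\bigcup_m\LL_m$ so that
\eqref{eq:omega} holds. There is a constant $C=C(r,\Omega)$ such that
\[
|\ell(f)|\le(Cm)^{3rm}\sup_\Omega|f|\qquad\text{for } m\ge1,\ f\in\LL_m.
\]
\end{lem}
\begin{proof}
Let $f\in\LL_m$ and $\omega=\omega_1\cdots\omega_r$. Then
$g=\omega^mf\prod_iB_{ii}^{3m}$ is an invariant polynomial of degree $3m$ in each
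vector. By Cauchy's estimates its coefficients are at most
$C^m\sup_\Omega|f|$ in absolute value.

Take $r$ blocks of $6m$ nodes. Polarize $g$ to a multilinear invariant $\hat g$,
distributing $u_i$ over the black nodes of block $i$ and $v_i$ over its white
nodes. Each $\hat g(e^S)$ is, up to sign, a coefficient of $g$ divided by a
positive integer. Expand $\hat g$ by \eqref{eq:expand} and specialize it back to
$g$. By \eqref{eq:kim} we get
\[
\omega^mf=\sum_tc_tf_t,\qquad\sum_t|c_t|\le(6rm-1)!!\;C^m\sup_\Omega|f|.
\]
Set $\ell(f)=\ell(\omega^mf)$. By \eqref{eq:omega} this does not depend on $m$,
and both claims follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:cont}}\label{sec:cont}

Tame sequences are tight. So it suffices to show that any subsequential limit
$\Lambda$ of the first sequence has the same law as any subsequential limit
$\Lambda'$ of the second. We pass to such subsequences.

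Call a point of $\TT$ \emph{good} if it is not a node of any $\Lambda_\nu$ or
$\Lambda'_\nu$, and almost surely is not an end of a chord of $\Lambda$ or
$\Lambda'$. All but countably many points are good. For a good point $\tau$ and
$\epsilon>0$, the portmanteau theorem gives
\begin{equation}\label{eq:good}
\lim_{\eta\to0}\limsup_{\nu\to\infty}\Pr\big(\Lambda_\nu\text{ has a chord of
length $\ge\epsilon$ with an end within $\eta$ of $\tau$}\big)=0,
\end{equation}
and the same holds for $\Lambda'_\nu$.

Fix good points $\tau_1,\dots,\tau_r$ in counterclockwise order, with $r\ge3$.
The arcs $I_i=[\tau_i,\tau_{i+1})$ cut the nodes into blocks. We may assume that
every profile vanishes at every $\tau_i$. Indeed, if it does not, we insert a
white node just before $\tau_i$ and a black node just after it, and join them by
a chord whose length tends to zero with $\nu$. This affects neither the
hypotheses nor the limits. Now, numbering the nodes from $\tau_1$, every diagram
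has a lamination $t$.

We will show that $\EE\,O(t)$ has the same limit along both sequences, for every
$O$ as in Section~\ref{sec:frames}. This says that the numbers
$\Lambda(I_i\times I_j)$, for distant $(i,j)$, have the same joint law as the
numbers $\Lambda'(I_i\times I_j)$. The theorem follows by letting the arcs
shrink.

We cannot use $f_t$ directly, because it involves an unbounded number of short
chords around each $\tau_i$. In Step 1 we replace it by a monomial $W$ that does
not see them. In Step 2 we express $\EE\,W$ through frames, and in Step 3 we
apply $\ell$.

\subsection{Step 1: A random monomial}
Choose $\epsilon_0>0$ smaller than the distance between $I_i$ and $I_j$ for
distant $(i,j)$, and smaller than the distance from the second half of $I_i$ to
the complement of $I_i\cup I_{i+1}$. Given $\delta>0$, choose a good point
$\tau'_i$ in the second half of $I_i$ such that $J_i=[\tau'_i,\tau_{i+1})$ has
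length at most $\delta$. Define
\[
v(x)=v_i\text{ on }I_i,\qquad u(x)=u_i\text{ on }I_i\setminus J_i,\qquad
u(x)=u_{i+1}\text{ on }J_i,
\]
so that $u$ and $v$ never jump at the same point. For a chord diagram let
\[
W=\prod_{(x,y)}\frac{\br{u(x)}{v(y)}}{\br{u(x)}{v(x)}},
\]
the product being over its chords. Each block has equally many nodes of each
color, and the denominators are of the form $B_{ii}$ or $B_{i+1,i}$. So $W$ is
an admissible monomial.

Call a chord $(x,y)$ \emph{bad} if $x\in J_i$ and $y\notin I_i\cup I_{i+1}$ for
some $i$. Bad chords have length at least $\epsilon_0$.

\begin{lem}\label{lem:W}
There is $\epsilon>0$, depending only on the points $\tau_i,\tau_i'$, such that
$\size(W)\le10N_\epsilon+2r$. If there is no bad chord, then $\ell(W)=O(t)$. In
all cases
\[
|\ell(W)-O(t)|\le\big(C(1+N_{\epsilon_0})\big)^{C(1+N_{\epsilon_0})},
\]
where $C$ does not depend on $\delta$.
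\end{lem}
\begin{proof}
The contributions of a chord to $W$ and to $f_t$ differ only if it goes from
some $J_i$ to some $I_j$. In that case their ratio is
\[
\rho=\frac{B_{i+1,j}B_{ii}}{B_{i+1,i}B_{ij}},
\]
which is $1$ for $j=i$ and $\omega_i^{-1}$ for $j=i+1$. If there is no bad
chord, \eqref{eq:omega} now gives $\ell(W)=\ell(f_t)=O(t)$.

In general, let $n_i$ be the number of chords $(x,y)$ with
$x\in I_i\setminus J_i$ and $y\in I_{i+1}$. Then $W=W_0\prod_i\omega_i^{n_i}$,
where
\[
W_0=\prod_{(i,j)\text{ distant}}\Big(\frac{B_{ij}}{B_{ii}}\Big)^{t_{ij}}\
\prod_i\Big(\frac{B_{i+1,i}}{B_{i+1,i+1}}\Big)^{t_{i+1,i}-t_{i,i+1}}
\prod_{\text{bad chords}}\rho .
\]
The monomial $W_0$ is admissible because $W$ is. Since
$|t_{i+1,i}-t_{i,i+1}|\le1$, its size is at most $6N_{\epsilon_0}+2r$. We have
$\ell(W)=\ell(W_0)$, so Lemma~\ref{lem:bound} gives the last claim. For the first
claim take $\epsilon\le\epsilon_0$ smaller than each distance from
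$I_i\setminus J_i$ to $I_{i+1}$, so that $\sum n_i\le N_\epsilon$.
\end{proof}

\subsection{Step 2: From the monomial to frames}

\begin{lem}\label{lem:frames}
At every point of $\Omega$ we have
$\EE\,W(\Lambda_\nu)-\EE\,W(\Lambda'_\nu)\to0$.
\end{lem}
\begin{proof}
Let $\chi_i:I_i\to[0,1]$ be smooth, equal to $0$ near $\tau_i$ and equal to $1$
on a neighborhood of $J_i$. Put $L_i=\log(B_{i+1,i+1}/B_{i+1,i})$, let
$\varphi=\exp(L_i\chi_i)$ on $I_i$, and set
\[
\tilde v=\varphi v,\qquad\tilde u=u/\br u{\tilde v},\qquad
\widetilde W=\prod_{(x,y)}\br{\tilde u(x)}{\tilde v(y)}.
\]
For a diagram with profile $\xi_\nu$ we have
\[
W/\widetilde W=\prod_{(x,y)}\frac{\varphi(x)}{\varphi(y)}
=\prod_j\frac{\varphi(\zeta_{2j-1})}{\varphi(\zeta_{2j})}
=\exp\Big(-\sum_iL_i\int_{I_i}\xi_\nu\,d\chi_i\Big).
\]
This factor is deterministic, and it has the same nonzero limit along both
sequences. So it is enough to prove the lemma for $\widetilde W$.

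We have $\br{\tilde u(x)}{\tilde v(x)}=1$ everywhere. The map $\tilde u$ is
smooth except at the points $\tau'_i$. Near $\tau_i'$ it jumps from one constant
to another, while $\tilde v$ is constant. The map $\tilde v$ is smooth except at
the points $\tau_i$. Near $\tau_i$ it jumps from one constant to another, while
$\tilde u$ is the constant $u_i/B_{ii}$, by the choice of $L_{i-1}$. Choose
$\epsilon_1>0$ so that these descriptions hold on disjoint
$2\epsilon_1$-neighborhoods of the jumps.

For $\eta<\epsilon_1$, smooth out each jump within distance $\eta$, using convex
combinations of its two values. The result $(u^\eta,v^\eta)$ is a frame. The
factor of a chord in $\widetilde W$ can change only if the chord has an end
within $\eta$ of a jump. If such a chord is shorter than $\epsilon_1$, then its
factor is $1$ both before and after, since one of the two maps takes the same
value at its two ends.

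So the product changes only on events of the kind in \eqref{eq:good}. The old
factors are bounded away from zero and the new ones are bounded. By
Lemma~\ref{lem:W}, both products are therefore at most
$C^{1+N_\epsilon+N_{\epsilon_1}}$ in absolute value, uniformly in $\eta$ and
$\nu$. Tameness and the Cauchy--Schwarz inequality give
\[
\lim_{\eta\to0}\limsup_{\nu\to\infty}
\big|\EE\,\widetilde W(\Lambda_\nu)-\Phi_{\Lambda_\nu}(u^\eta,v^\eta)\big|=0.
\]
The same holds for $\Lambda'_\nu$, and the hypothesis on $\Phi$ finishes the
proof.
\end{proof}

\subsection{Step 3: Passing to the limit}
Keep $\delta$ fixed. Record the exponents of $W$, the numbers $O(t)$ and
$N_{\epsilon_0}$, and whether there is a bad chord. This record takes values in
a countable set, and it is tight by Lemma~\ref{lem:W}. Along further
subsequences it converges in law for both sequences. Let $W_\infty$ and
$W'_\infty$ be the limiting monomials. By tameness their sizes have tails at
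most $Ce^{-cm^2}$. By Lemma~\ref{lem:frames} and uniform integrability,
$\EE\,W_\infty=\EE\,W'_\infty$ on $\Omega$.

It follows that the truncation
\[
g_m=\EE\big[W_\infty;\ \size(W_\infty)\le m\big]
-\EE\big[W'_\infty;\ \size(W'_\infty)\le m\big]\in\LL_m
\]
satisfies $\sup_\Omega|g_m|\le C'e^{-c'm^2}$ for some $C',c'>0$. This decay beats
the factor $(Cm)^{3rm}$ in Lemma~\ref{lem:bound}, so $\ell(g_m)\to0$. For the
same reason $\ell(W_\infty)$ and $\ell(W'_\infty)$ are integrable. Hence
\begin{equation}\label{eq:ellW}
\EE\,\ell(W_\infty)=\EE\,\ell(W'_\infty).
\end{equation}

The comparison of $\ell(W)$ with $O(t)$ in Lemma~\ref{lem:W} involves only the
record, so it holds in the limit too. The limit of $N_{\epsilon_0}$ has a
Gaussian tail with constants independent of $\delta$. By the Cauchy--Schwarz
inequality,
\[
\Big|\EE\,\ell(W_\infty)-\lim_\nu\EE\,O(t(\Lambda_\nu))\Big|
\le C\limsup_\nu\Pr(\Lambda_\nu\text{ has a bad chord})^{1/2},
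\]
with $C$ independent of $\delta$. The right side tends to zero with $\delta$ by
\eqref{eq:good}, and the same is true for $\Lambda'_\nu$. Together with
\eqref{eq:ellW}, this shows that $\EE\,O(t)$ has the same limit along both
sequences. The proof of Theorem~\ref{thm:cont} is complete.

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

We first translate the hypotheses of Theorem~\ref{thm:cont} into linear algebra.
For a random chord diagram with matrix $Y$, define
\[
U=\operatorname{diag}(\zeta_b),\qquad V=Y\operatorname{diag}(\zeta_w)Y^{-1},
\qquad R=V-U.
\]
A \emph{word} is a product of the letters $U^{\pm1},V^{\pm1},R$ in which $R$
occurs. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the
trace norm.

\begin{prop}\label{prop:words}
Consider a sequence of random chord diagrams with matrices. Suppose that
$R=R_0+E$, where $R_0$ has rank at most one and $\|E\|\to0$, and that $\|Y\|$,
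$\|Y^{-1}\|$ and $\|E\|_1$ are bounded. Then the sequence is tame. If the trace
of every word converges, then $\Phi(u,v)$ converges for every frame, to a limit
determined by the limits of these traces.
\end{prop}
\begin{proof}
Note that $\|R\|_1$ is bounded, and that $\|g(V)\|\le C\sup|g|$ for every
function $g$ on $\TT$. The matrix $RY$ has entries $(\zeta_w-\zeta_b)Y_{bw}$.
Hence, for functions $f$ and $g$,
\begin{equation}\label{eq:schur}
\big(f(\zeta_b)(\zeta_w-\zeta_b)g(\zeta_w)Y_{bw}\big)\,Y^{-1}=f(U)\,R\,g(V).
\end{equation}

For a frame, the function $(\br{u(x)}{v(y)}-1)/(y-x)$ is smooth on $\TT^2$. So it
has an absolutely convergent Fourier series $\sum h_{ij}x^iy^j$. By
\eqref{eq:det} and \eqref{eq:schur},
\[
\Phi(u,v)=\det(1+H)=\sum_{m\ge0}\tr\wedge^mH,\qquad H=\sum_{i,j}h_{ij}U^iRV^j.
\]
Here $\|H\|_1$ is bounded, $|\tr\wedge^mH|\le\|H\|_1^m/m!$, and $\tr\wedge^mH$ is
a polynomial in $\tr H,\dots,\tr H^m$. The second claim follows by dominated
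convergence.

The set $\{|x-y|\ge\epsilon\}$ is covered by finitely many products $I\times J$
of disjoint closed arcs. So it is enough to prove the two tameness bounds for
$N=\Lambda(I\times J)$. There are $p\in I$, $q\in J$, $\kappa<1$ and a M\"obius
map $\psi(z)=c(z-p)/(z-q)$ with $|\psi|\le\kappa$ on $I$ and $|\psi|\ge1$ on $J$.
On $I\times J$ we have
\[
\frac1{y-x}=\frac{p-q}{(x-q)(y-p)}\sum_{k\ge0}\frac{\psi(x)^k}{\psi(y)^k}.
\]
Thus $1_I(x)1_J(y)=(y-x)\sum_kf_k(x)g_k(y)$ with
$\sup|f_k|\sup|g_k|\le C\kappa^k$. Put $P=1_I(U)$ and $Q=1_J(V)$. By
\eqref{eq:schur} and the same computation for $Y^{-1}R$,
\[
PQ=\sum_kf_k(U)Rg_k(V),\qquad QP=\sum_kg_k(V)Rf_k(U).
\]
Both have bounded trace norm. Apply \eqref{eq:det} with
$v_b=(1,(s-1)1_I(\zeta_b))$ and $v_w=(-1_J(\zeta_w),1)$. Since $P$ and $Q$ are
idempotent, we get
\[
\EE\,s^N=\det(1+(s-1)PQ)=\det(1+(s-1)T),\qquad T=(PQ)(QP).
\]
This is at most $\exp((s-1)\|T\|_1)$ for $s>1$, which is the first bound.

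Let $T_0$ be obtained from $T$ by replacing $R$ with $R_0$ in the series for
$PQ$. Then $\|T-T_0\|_1\le C\|E\|\to0$. Truncating the series shows that $T_0$ is
within $C\kappa^j$ of a matrix of rank at most $j$. So its singular values are
at most $C,C\kappa,C\kappa^2,\dots$. As
$\Pr(N\ge m)\le\EE\binom Nm=\tr\wedge^mT$, we conclude that
\[
\limsup\Pr(N\ge m)\le\sum_{0\le j_1<\dots<j_m}C^m\kappa^{j_1+\dots+j_m}
\le\Big(\frac C{1-\kappa}\Big)^m\kappa^{m(m-1)/2}.\qedhere
\]
\end{proof}

Now consider Cauchy diagrams whose profiles $\xi_\nu$ converge weakly to $\xi$.
For real $x_1<\dots<x_{2n}$, the inverse of the Cauchy matrix $(1/(x_w-x_b))$ has
$(w,b)$ entry $c_bc_w/(x_w-x_b)$, where
\[
c_b=\frac{\prod_w(x_w-x_b)}{\prod_{b'\ne b}(x_{b'}-x_b)},\qquad
c_w=\frac{\prod_b(x_w-x_b)}{\prod_{w'\ne w}(x_w-x_{w'})}.
\]
These numbers are positive because the colors alternate. So the matrix
$(\sqrt{c_bc_w}/(x_w-x_b))$ is orthogonal. We may therefore rescale the rows and
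columns of $(1/(\zeta_w-\zeta_b))$ to obtain a unitary matrix $Y$. Then $RY$, and
hence $R$, has rank one. Proposition~\ref{prop:words} applies with $E=0$.

For $z\notin\TT$, Krein's perturbation determinant takes the elementary form
\[
1-\tr\big(R(z-U)^{-1}\big)=\frac{\det(z-V)}{\det(z-U)}
=\prod_j\frac{z-\zeta_{2j}}{z-\zeta_{2j-1}}
=\exp\int_\TT\frac{\xi_\nu(x)\,dx}{x-z}.
\]
The right side converges locally uniformly. Expanding at $0$ and at $\infty$, we
see that $\tr(RU^j)$ converges for every integer $j$, to a limit determined by
$\xi$. We also have
\[
V=U+R,\qquad V^{-1}=U^{-1}-\frac{U^{-1}RU^{-1}}{1+\tr(RU^{-1})},
\]
where the denominator equals $\det V/\det U$ and has modulus one. Since $R$ has
rank one, $\tr(RU^{j_1}\cdots RU^{j_k})=\prod_i\tr(RU^{j_i})$. So the trace of
every word converges to a limit determined by $\xi$.

By Proposition~\ref{prop:words} and Theorem~\ref{thm:cont}, the diagrams converge
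in law, and the limit depends only on $\xi$. Every measurable $\xi:\TT\to[0,1]$
is a weak limit of profiles, so this defines $\Lambda(\xi)$. A M\"obius
automorphism $g$ sends a Cauchy diagram with profile $\xi_\nu$ to one with
profile $\xi_\nu\circ g^{-1}$. These converge weakly to $\xi\circ g^{-1}$, which
proves the covariance.

To find the intensity of $\Lambda(a)$, take $\zeta_{2j-1}=e^{2\pi ij/n}$ and
$\zeta_{2j}=e^{2\pi i(j+a)/n}$. By \eqref{eq:det}, the chord $(b,w)$ has
probability $Y_{bw}(Y^{-1})_{wb}=|Y_{bw}|^2$. The matrix with entries
$|(RY)_{bw}|^2$ is positive, circulant and of rank one, so it is constant. Its
entries add up to $\|R\|^2$. The unitary matrix $U^{-1}V$ differs from the
identity by rank one, so $\|R\|=|\det(U^{-1}V)-1|=2\sin(\pi a)$. Hence
\[
|Y_{bw}|^2=\frac{4\sin^2(\pi a)}{n^2|\zeta_w-\zeta_b|^2}.
\]
Tameness lets us pass to the limit in expected numbers of chords, and
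Theorem~\ref{thm:limit} follows.

\section{Proof of Theorem~\ref{thm:lattice}}\label{sec:lattice}

Put $L=2nd$. Write the vertices of $G$ as $(x,y)$ with $1\le x\le L$ and
$0\le y<h$. The row $y=0$ bounds the outer face, and the node $j$ is $(dj,0)$.
Define an antisymmetric matrix $K$ by
\[
(Kf)(x,y)=(-1)^y\big(f(x+1,y)-f(x-1,y)\big)+f(x,y+1)-f(x,y-1),
\]
with the conventions $f(x+L,y)=-f(x,y)$ and $f(x,-1)=f(x,h)=0$. In the
corresponding orientation every bounded face has an odd number of clockwise
edges. For $x<x'$ of opposite parity, this remains true if we add an edge from
$(x,0)$ to $(x',0)$ in the outer face. We apply Kasteleyn's theorem
$Z(G)=|\Pf K|$ to the enlarged graph and differentiate in the weight of the new
edge. This gives $Y_{bw}=K^{-1}\big((dw,0),(db,0)\big)$.

On functions $e^{i\theta x}f(y)$ with $e^{i\theta L}=-1$, the matrix $K$ acts as
a tridiagonal matrix. Its diagonal entries are $(-1)^y2i\sin\theta$, with $1$
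above and $-1$ below the diagonal. The corner entry of its inverse is $-i$ times
the continued fraction
\[
\cfrac1{2\sin\theta+\cfrac1{2\sin\theta+\cdots}}
\]
with $h$ terms. This fraction changes sign under $\theta\mapsto\theta+\pi$. For
$0<\theta<\pi$ it converges, as $h\to\infty$, to
$\gamma(\theta)=\sqrt{1+\sin^2\theta}-\sin\theta$. We sum over $\theta$ and
collect the frequencies that agree on the nodes up to sign. Since $d$ and $w-b$
are odd, the limit of $Y$ is a constant multiple of
\begin{equation}\label{eq:cyl}
\frac1n\sum_{k=0}^{n-1}m(\theta_k)e^{i\theta_k(w-b)},\qquad
\theta_k=\frac{(2k+1)\pi}{2n},\qquad
m(\theta)=\sum_{j=0}^{d-1}(-1)^j\gamma\Big(\frac{\theta+j\pi}d\Big).
\end{equation}

\begin{lem}\label{lem:m}
For every odd $d$ and $0<\theta<\pi$ we have
\[
\sqrt2-1\le m(\theta)\le3,\qquad|m'(\theta)|\le1,\qquad m(\pi-\theta)=m(\theta).
\]
\end{lem}
\begin{proof}
The last two claims follow from $|\gamma'|\le1$ and
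$\gamma(\pi-\theta)=\gamma(\theta)$. The numbers
$\gamma_j=\gamma((\theta+j\pi)/d)$ lie in $[\sqrt2-1,1]$, and they first decrease
and then increase. Let $l$ be the position of a minimum, rounded up to an even
integer. Then
\[
m(\theta)=(\gamma_0-\gamma_1)+\dots+(\gamma_{l-2}-\gamma_{l-1})+\gamma_l
+(\gamma_{l+2}-\gamma_{l+1})+\dots+(\gamma_{d-1}-\gamma_{d-2}).
\]
The differences are nonnegative, and those on either side of $\gamma_l$ add up
to at most $1$.
\end{proof}

From now on let $Y$ be the matrix \eqref{eq:cyl}, and put $m_k=m(\theta_k)$. The
vectors $f_k=(n^{-1/2}e^{-i\theta_kb})_b$ form an orthonormal basis, and so do
the vectors $g_k=(n^{-1/2}e^{-i\theta_kw})_w$. We have $Yg_k=m_kf_k$. By
Lemma~\ref{lem:m}, $\|Y\|$ and $\|Y^{-1}\|$ are bounded uniformly in $n$ and $d$.
In particular $Y$ is invertible. So the model is defined for large $h$, and by
\eqref{eq:det} and \eqref{eq:expand} the limit $\Lambda_{n,d}$ exists and has
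matrix $Y$.

If every $m_k$ is replaced by $1$, then \eqref{eq:cyl} becomes
$i/\big(n\sin(\pi(w-b)/2n)\big)$. This is a unitary matrix for the Cauchy diagram
on the same nodes. Let $V_0$ and $R_0=V_0-U$ be the matrices attached to it. For
$1\le k<n$ we have
\[
Uf_k=V_0f_k=f_{k-1},\qquad Vf_k=\frac{m_{k-1}}{m_k}f_{k-1}.
\]
Since $m_0=m_{n-1}$, we also have $Vf_0=V_0f_0=-Uf_0=f_{n-1}$. So $R=R_0+E$ with
$E=V-V_0$, and Lemma~\ref{lem:m} gives $\|E\|=O(1/n)$ and $\|E\|_1=O(1)$,
uniformly in $d$. Thus Proposition~\ref{prop:words} applies.

We claim that the trace of a fixed word differs by $O(1/n)$ from its value for
the Cauchy diagram. Replacing each $V^{\pm1}$ by $V_0^{\pm1}$ changes the trace by
$O(1/n)$, because $\|R\|_1$ is bounded. Next expand each $R$ as $R_0+E$. The term
without $E$ is the Cauchy word. A term that contains $E$ and a second factor $E$
or $R_0$ has trace $O(1/n)$.

In a term with one $E$ and no $R_0$ we may replace $V_0^{\pm1}$ by $U^{\pm1}$ at
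a cost of $O(1/n)$, since their difference has rank one. This leaves $\tr(U^jE)$
for a fixed $j$. For large $n$ it vanishes unless $j=-1$, and
\[
\tr(U^{-1}E)=\sum_{k=1}^{n-1}\Big(\frac{m_{k-1}}{m_k}-1\Big)
=\log\frac{m_0}{m_{n-1}}+O(1/n)=O(1/n).
\]
This proves the claim. The two diagrams have the same profile, so
Proposition~\ref{prop:words} and Theorem~\ref{thm:cont} show that
$\Lambda_{n,d_n}$ converges to $\Lambda(1/2)$.

\section{Final remarks}\label{sec:final}

The Cauchy diagram is also the pairing formed by the level lines of a Gaussian
free field with alternating boundary values \cite{KW1,PW}. In that language,
Theorem~\ref{thm:limit} says that the limiting pairing depends only on the weak
limit of the boundary values, however rapidly they oscillate.

This suggests that $\Lambda(1/2)$ is the set of pairs of endpoints in the arc
loop ensemble \cite{ASW,QW}, in agreement with the conjectures in \cite{LRR}. We
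have not proved this identification. Our results concern the pairing, and say
nothing about the paths inside the domain.

The lattice entered the proof of Theorem~\ref{thm:lattice} only through
Proposition~\ref{prop:words}. To treat other domains or other lattices with
closely spaced nodes, it would be enough to verify the hypotheses of that
proposition and to identify the limiting traces.

\end{document}
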